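\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\cont}{cont}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Hd}[1]{H_{\disc}^{#1}}
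\newcommand{\Hc}[1]{H_{\cont}^{#1}}
\newcommand{\hd}[1]{H^{\disc}_{#1}}
\newcommand{\hc}[1]{H^{\cont}_{#1}}

\title[Tameness and the Comparison Maps of a Pro-$p$ Group]
{Tameness and the Comparison of Discrete and Continuous Cohomology of Pro-$p$ Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For every finitely generated metabelian pro-$p$ group and every $n$, we determine
whether continuous and discrete mod $p$ cohomology agree in degree $n$.
For an arbitrary pro-$p$ group, we show that agreement in degree $2$ forces the group,
and all metabelian quotients of its open subgroups, to be finitely presented.
In contrast, agreement of the second homology groups does not imply finite presentability.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $P$ be a pro-$p$ group. By a {\em finite module\/} we mean a finite abelian
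$p$-group $M$ with a continuous action of $P$. One can compute (co)homology with
coefficients in $M$ either using the topology of $P$ or ignoring it, and the two results
are related by the {\em comparison maps\/}
\[
\varphi^q:\Hc{q}(P,M)\to\Hd{q}(P,M),
\qquad
\varphi_q:\hd{q}(P,M)\to\hc{q}(P,M).
\]
When no module is mentioned, the coefficients are $\F_p$. Fern\'andez-Alcober, Kazachkov,
Remeslennikov and Symonds \cite{fkrs} studied the following question of Mislin.

\begin{question}
\label{mislin}
For which $P$ and $q$ is $\varphi^q:\Hc{q}(P)\to\Hd{q}(P)$ bijective?
\end{question}

Mislin showed that it is bijective in all degrees if $P$ is poly-$\Z_p$ by finite.
Theorem~A of \cite{fkrs} concerns a finitely generated $P$ and has two parts: if
$\varphi^2$ is surjective then $P$ is finitely presented, and if $P$ is finitely
presented then $\varphi^2$ is bijective if and only if $\varphi_2$ is. That paper left
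open whether $\varphi_2$ can be bijective without finite presentability, and whether
finite presentability makes $\varphi^2$ bijective.

Ivanov and Mikhailov proved that $\varphi_2$ is bijective for the pro-$p$ completion of a
finitely presented metabelian group \cite{im1}, and that it has uncountable kernel for a
non-abelian free pro-$p$ group of finite rank \cite{im2}. So finite presentability is not
enough, and there remains the problem, stated by Klopsch \cite{klopsch}, of finding the
right condition. Our first main theorem finds it for metabelian groups, in every degree.

Let $P$ be a finitely generated pro-$p$ group with a closed abelian normal subgroup $A$
such that $Q=P/A$ is abelian. Then $A$ is a finitely generated module over
$\Lambda=\Z_p[[Q]]$. We put $B=\Lambda/\Ann A$.

\begin{dfn}
A {\em weight\/} of $A$ is a character $Q\to\Omega^\times$ induced by a ring homomorphism
$B\to\Omega$, where $\Omega$ is any field of characteristic $p$. No topology is involved.
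We call $A$ {\em discretely $n$-tame\/} if there is no relation $\chi_1\cdots\chi_m=1$,
with $1\le m\le n$, among non-trivial weights with values in a common field.
\end{dfn}

\begin{thmA}
Let $P$ be a finitely generated metabelian pro-$p$ group, let $A$ and $Q$ be as above, and
let $n\ge 1$. The following conditions are equivalent:
\begin{enumerate}
\item
$\varphi^n:\Hc{n}(P)\to\Hd{n}(P)$ is surjective.
\item
$\varphi^q$ and $\varphi_q$ are isomorphisms for all $q\le n$ and all finite modules.
\item
$\varphi_q:\hd{q}(P)\to\hc{q}(P)$ is injective for all $q\le n$.
\item
$A$ is discretely $n$-tame.
\item
The ordinary tensor power $(A/pA)^{\otimes n}$ has a finite group of coinvariants under
the diagonal action of $Q$.
\end{enumerate}
\end{thmA}

This answers Question \ref{mislin} for all finitely generated metabelian groups.
Our definition is modelled on King's pro-$p$ version \cite{king} of the tameness of Bieri
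and Strebel \cite{bs}, which admits only continuous homomorphisms from $B$ to a power
series ring. By the work of King and Kochloukova \cite{king,koch}, that weaker condition
characterizes the groups of type $\mathrm{FP}_n$, as does finite generation of the $n$-th
{\em completed\/} tensor power of $A$ over $\Lambda$. From Theorem A we deduce the
converse of Mislin's theorem for metabelian groups, and we extend the result quoted from
\cite{im1} to all degrees (Corollaries \ref{converse} and \ref{completion}).

Our second theorem applies to all pro-$p$ groups. It removes the hypothesis of finite
generation from the first part of \cite[Theorem A]{fkrs}, and it strengthens the
conclusion.

\begin{thmB}
Let $P$ be any pro-$p$ group for which $\varphi^2:\Hc{2}(P)\to\Hd{2}(P)$ is surjective.
Then:
\begin{enumerate}
\item
$P$ is finitely generated and finitely presented, and $\varphi^2$ and $\varphi_2$ are
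isomorphisms.
\item
Every continuous metabelian quotient of an open subgroup of $P$ satisfies the conditions
of Theorem A with $n=2$. In particular, it is finitely presented.
\end{enumerate}
\end{thmB}

The following examples mark the limits of these results.

\begin{thmC}
Let $p$ be any prime.
\begin{enumerate}
\item
For all integers $2\le m\le n$, there is a metabelian pro-$p$ group of type
$\mathrm{FP}_n$ for which $\varphi^q$ is an isomorphism if and only if $q<m$.
\item
There is a finitely generated pro-$p$ group of derived length $3$ which is not finitely
presented, and for which $\varphi_2$ is an isomorphism. It is a quotient of a pro-$p$
group for which $\varphi^2$ is an isomorphism.
\end{enumerate}
\end{thmC}

By (ii), finite presentability cannot be dropped from the second part of
\cite[Theorem A]{fkrs}, although by our Theorem A it can be dropped for metabelian groups.
The same example shows that neither the implication (iii)$\Rightarrow$(i) of Theorem A nor
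the last assertion of Theorem B extends to derived length $3$. The implication
(i)$\Rightarrow$(ii) of Theorem A fails for free pro-$p$ groups, whose discrete mod $p$
homology vanishes in degrees at least $3$ by a recent theorem of Ionin, Ivanov, Kuzminskiy
and Mikhailov \cite{iikm}. We have not been able to decide the soluble case.

\begin{question}
If $P$ is a finitely generated soluble pro-$p$ group and $\varphi^n$ is surjective, is
$\varphi^q$ an isomorphism for all $q\le n$?
\end{question}

Two ideas lie behind Theorem A. First, the ring $B$ acts on the homology of $A$ through a
map which is multiplicative and polynomial, and the eigenvalues of such an action are
products of ring homomorphisms. In Section \ref{tame} this lets us use tameness without
computing the homology of $A$. Second, the finite quotients of $Q$ are much smaller than
those of $A$. In Section \ref{nontame} this yields many discontinuous classes of degree
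$1$, whose cup products detect a failure of tameness. Theorem B is proved in Section
\ref{proofB}, and Theorem C in Sections \ref{fp} and \ref{nfp}.

\section{General results}
\label{general}

We begin with the facts that we use from \cite{fkrs}; all are proved in Section 2 of that
paper. We write $M^*=\Hom(M,\Q/\Z)$, so that $\Hd{q}(G,M^*)\cong\hd{q}(G,M)^*$ for every
abstract group $G$ and every $G$-module $M$.

\begin{thm}
\label{known}
Let $P$ be a finitely generated pro-$p$ group and $M$ a finite module.
\begin{enumerate}
\item
$\varphi^1$ is bijective for $M$. For $\F_p$, the map $\varphi^2$ is injective and
$\varphi_2$ is surjective.
\item
If $\varphi^2$ is surjective for $\F_p$, then $P$ is finitely presented and $\varphi_2$ is
bijective.
\item
If $\varphi^q$ is bijective for $M^*$ and $\Hc{q}(P,M^*)$ is finite, then $\varphi_q$ is
bijective for $M$.
\item
{\rm (Mislin)} If $P$ is poly-$\Z_p$ by finite, all comparison maps for $M$ are bijective.
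\end{enumerate}
\end{thm}

Let us call $P$ {\em $n$-good\/} if, with coefficients $\F_p$, the map $\varphi^q$ is
bijective for $q\le n$ and injective for $q=n+1$.

\begin{lem}
\label{good}
If $P$ is finitely generated and $n$-good, then $\varphi^q$ and $\varphi_q$ are
isomorphisms for all $q\le n$ and all finite modules.
\end{lem}

\begin{proof}
All composition factors of a finite module are $\F_p$. By the five lemma, the property
defining $n$-goodness therefore holds for every finite module. For $q\le n$, the group
$\Hc{q}(P,M^*)\cong\hd{q}(P,M)^*$ is countable, and it is also the dual of a discrete
group. A countable compact group is finite, so Theorem \ref{known} (iii) applies.
\end{proof}

The next lemma requires no finite generation.

\begin{lem}
\label{countable}
Let $P$ be a pro-$p$ group and $n\ge 1$.
\begin{enumerate}
\item
If $\varphi^n$ is surjective, then $\hd{n}(P)$ is countable.
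\item
Suppose that $\hd{n}(P)$ is countable. Let $M$ be an abstract $P$-module which is the
union of an ascending sequence of finite submodules with trivial composition factors
$\F_p$. Then $\hd{n}(P,M)$ is countable. In particular, $\hd{n}(U)$ is countable for every
open subgroup $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $Z_k$ be the set of tuples $(c_i,g_i)\in(\F_p\times P^n)^k$ for which
$\sum c_i[g_i]$ is a cycle of the bar complex. A chain is a cycle if and only if it is one
modulo every open normal subgroup, so $Z_k$ is compact. It suffices to show that $Z_k$ has
finite image in $\hd{n}(P)$. Otherwise there are $z_1,z_2,\ldots\in Z_k$ with linearly
independent classes. Let $z\in Z_k$ be a cluster point of this sequence. After discarding
at most one term, we can find a linear form on $\hd{n}(P)$ with value $1$ on every $[z_i]$
and value $0$ on $[z]$. By hypothesis this form is given by a continuous cocycle, so it is
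locally constant on $Z_k$, a contradiction.

(ii) Use the long exact sequence, and the fact that homology commutes with direct limits.
For the last assertion apply Shapiro's lemma to $\F_p[P/U]$.
\end{proof}

Finally, we need the following form of an argument used in \cite{im2}.

\begin{lem}
\label{quotient}
A continuous epimorphism $P\to\overline P$ of finitely generated pro-$p$ groups maps the
kernel of $\varphi_2$ for $P$ onto the kernel of $\varphi_2$ for $\overline P$.
\end{lem}

\begin{proof}
Write $P=F/R$, where $F$ is free pro-$p$ on $x_1,\ldots,x_d$. The equality
$[R,F]=[R,x_1]\cdots[R,x_d]$ holds in every finite continuous quotient of $F$
\cite[Section 1.2]{segal}. By compactness, the abstract subgroup $[R,F]$ is closed, and
hence so is $R^p[R,F]$. Comparing the exact sequences
\[
\hd{2}(F)\to\hd{2}(P)\to R/R^p[R,F]
\quad\text{and}\quad
0\to\hc{2}(P)\to R/R^p[R,F],
\]
we see that $\ker\varphi_2$ is the image of $\hd{2}(F)$. The same holds for $\overline P$,
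with the same $F$.
\end{proof}

\section{Proof of Theorem A: the tame case}
\label{tame}

In this section and the next, $P$, $A$, $Q$, $\Lambda$ and $B$ are as in Theorem A. The
ring $\Lambda$ is complete, local and Noetherian. Its maximal ideal $\mm$ is generated by
$p$ and the elements $g-1$, where $g$ runs over topological generators of $Q$. Thus a
homomorphism $B\to\Omega$ induces the trivial weight exactly when it kills $\mm B$.

For a map $\rho$ between abelian groups, put $(\Delta_x\rho)(y)=\rho(x+y)-\rho(y)$. We say
that $\rho$ has {\em degree at most $n$\/} if $\Delta_{x_0}\cdots\Delta_{x_n}\rho=0$ for
all $x_0,\ldots,x_n$. A bilinear product of maps of degrees at most $j$ and $s$ has degree
at most $j+s$.

\begin{lem}
\label{polynomial}
For an abelian group $X$, the map $\End(X)\to\End(\hd{j}(X))$ given by $f\mapsto f_*$ has
degree at most $j$.
\end{lem}

\begin{proof}
The homology $\hd{*}(X)$ is a connected graded Hopf algebra. The map $(f+g)_*$ is the
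convolution $f_*\star g_*$, and $0_*$ is the unit for convolution. So the iterated
difference in the directions $f_0,\ldots,f_j$, evaluated at $g$, is
\[
g_*\star((f_0)_*-0_*)\star\cdots\star((f_j)_*-0_*).
\]
Each of the last $j+1$ factors vanishes in degree $0$. Hence the product vanishes in
degrees at most $j$.
\end{proof}

The next result is due to Djament, Touz\'e and Vespa \cite[Proposition 10.1]{dtv}. We
include a proof of the form that we need.

\begin{lem}
\label{product}
Let $R$ be a commutative ring, $\Omega$ a field, and $\rho:R\to\Omega$ a multiplicative map
of degree at most $n$ with $\rho(1)=1$. Then $\rho$ is the pointwise product of at most $n$
ring homomorphisms from $R$ to an extension field of $\Omega$.
\end{lem}

\begin{proof}
Let $m$ be the exact degree. If $m=0$ then $\rho=1$ is the empty product. Otherwise
$\beta(x_1,\ldots,x_m)=(\Delta_{x_1}\cdots\Delta_{x_m}\rho)(0)$ is non-zero and additive in
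each variable, and $\beta(rx_1,\ldots,rx_m)=\rho(r)\beta(x_1,\ldots,x_m)$. Thus $\beta$
defines a non-zero $\Omega$-linear form on $\Omega\otimes R^{\otimes m}$ which kills the
ideal generated by all $1\otimes r^{\otimes m}-\rho(r)\otimes 1$. This ideal is therefore
contained in a maximal ideal, and the $m$ natural maps from $R$ to the residue field have
product $\rho$.
\end{proof}

We come to the main step.

\begin{lem}
\label{limit}
Suppose that $A$ is discretely $n$-tame. Let $b\in\mm$ and put $A_k=b^kA$. Then inflation
$\varinjlim_k\Hd{q}(P/A_k)\to\Hd{q}(P)$ is bijective for $q\le n$ and injective for
$q=n+1$.
\end{lem}

\begin{proof}
Take the direct limit of the Lyndon--Hochschild--Serre spectral sequences of the normal
subgroups $A_k$ of $P$. It suffices to show that
\[
\varinjlim_k\Hd{r}(P/A_k,\Hd{s}(A_k))=0\qquad\text{for $s\ge1$ and $r+s\le n$.}
\]
By the spectral sequences of the normal subgroups $A/A_k$ of $P/A_k$, this follows if
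$\varinjlim_k\Hd{i}(Q,T_k)=0$ whenever $s\ge 1$ and $j+s\le n$, where
\[
T_k=\Hd{j}(A/A_k,\Hd{s}(A_k))=\big(\hd{j}(A/A_k)\otimes\hd{s}(A_k)\big)^*.
\]

Since $A$ is Noetherian, $b$ acts injectively on $A_k$ for all large $k$. Fix such a $k$,
and put $H=\Hd{i}(Q,T_k)$ and $R=B\times B$. An element $(x,y)\in R$ acts on $A/A_k$ by $x$
and on $A_k$ by $y$. It thereby induces a $Q$-endomorphism of $T_k$, and hence an
endomorphism $\rho(x,y)$ of $H$. The map $\rho:R\to\End(H)$ is multiplicative, and by
Lemma \ref{polynomial} it has degree at most $j+s\le n$. Moreover
\[
\rho(1,0)=0,\qquad \rho(g,g)=1\quad\text{for all $g\in Q$}.
\]
The first equality holds because $s\ge1$. The second holds because the action of a central
element on the coefficients induces the identity in cohomology.

We claim that $\rho(1,b)$ is nilpotent. If not, the commutative $\F_p$-algebra generated by
$\rho(R)$ has a homomorphism $\psi$ to a field with $\psi\rho(1,b)\ne0$. By Lemma
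\ref{product}, $\psi\rho=\sigma_1\cdots\sigma_m$ for some ring homomorphisms $\sigma_\nu$
from $R$ to a field of characteristic $p$, with $m\le n$. Each $\sigma_\nu$ factors through
one of the two projections $R\to B$. So the characters $g\mapsto\sigma_\nu(g,g)$ are
weights of $A$, and their product is $1$. By tameness they are all trivial. Then every
$\sigma_\nu$ kills $\mm B\times\mm B$, and $\psi\rho(1,b)=\psi\rho(1,0)=0$. This proves the
claim.

For $l\ge 1$, multiplication by $b^l$ is an isomorphism $A_k\to A_{k+l}$. Thus the
inclusion $A_{k+l}\to A_k$ is a $Q$-isomorphism onto $A_k$ followed by the endomorphism
$b^l$ of $A_k$. It follows that the transition map $H\to\Hd{i}(Q,T_{k+l})$ factors through
$\rho(1,b)^l$. By the claim it is zero for large $l$.
\end{proof}

\begin{thm}
\label{sufficient}
If $A$ is discretely $n$-tame, then $P$ is $n$-good.
\end{thm}

\begin{proof}
Fix a finite generating set of $\mm$, and use induction on the number of generators that do
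not act nilpotently on $A$. If there are none, $A$ is finite and Theorem \ref{known} (iv)
applies. Otherwise let $b$ be such a generator. Every weight of $A/b^kA$ is a weight of
$A$, so $P/b^kA$ is $n$-good for every $k$, by induction. Since $P=\varprojlim_k P/b^kA$,
we have $\Hc{q}(P)=\varinjlim_k\Hc{q}(P/b^kA)$ for all $q$. Now apply Lemma \ref{limit}.
\end{proof}

\begin{lem}
\label{coinvariants}
If $A$ is discretely $n$-tame, then $((A/pA)^{\otimes n})_Q$ is finite.
\end{lem}

\begin{proof}
Put $D=(B/pB)^{\otimes n}$. Let $\qq$ be the ideal generated by all $g^{\otimes n}-1$ with
$g\in Q$, and let $\nn$ be the ideal generated by the $n$ images of $\mm$. By tameness,
every prime ideal containing $\qq$ contains $\nn$. As $\nn$ is finitely generated and
$D/\nn$ is finite, $D/\qq$ is finite. The coinvariants form a finitely generated module
over $D/\qq$.
\end{proof}

\section{Proof of Theorem A: the non-tame case}
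\label{nontame}

The smallness of the subfield of $\F_p((t))$ generated by the $p$-adic powers of one
element was exploited in \cite{im2}, by means of Baire's theorem. We need a version of this
idea for arbitrary quotients of $\Lambda$, and we obtain it by counting.

\begin{lem}
\label{count}
Let $\pp\ne\mm$ be a prime ideal of $\Lambda$ containing $p$. Let $S=\Lambda/\pp$, let $K$
be its field of fractions, and let $K_0$ be the subfield generated by the image of $Q$.
Then the $K_0$-span of $S$ has uncountable dimension.
\end{lem}

\begin{proof}
As $S$ is a Noetherian local domain and not a field, $K$ has a valuation $v$ with values in
$\Z$ which is non-negative on $S$ and positive on $\mm S$ \cite[Tag 00PH]{stacks}. The ideal
$S_N=\{x\in S\mid v(x)\ge N\}$ is open. Choose $0\ne t\in\mm S$. The powers of $t$ outside
$S_N$ are $\F_p$-linearly independent modulo $S_N$, so $S_N$ has Haar measure at most
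$p^{-N/v(t)}$ in $S$.

On the other hand, $g^{p^a}-1=(g-1)^{p^a}\in S_N$ whenever $g\in Q$ and $p^a\ge N$. Hence,
if $Q$ has $d$ generators, its image in $S/S_N$ has at most $(pN)^d$ elements. Let
$C_h\subseteq S$ be the set of sums of at most $h$ elements of the image of $Q$. For fixed
$h$, the size of the image of $C_h$ in $S/S_N$ is bounded by a polynomial in $N$.

Fix $y_1,\ldots,y_r\in S$, and let $X_h$ be the set of $x\in S$ which satisfy an equation
\[
c_0x=c_1y_1+\cdots+c_ry_r,\qquad c_i\in C_h,\quad v(c_0)\le h.
\]
If $x$ and $x'$ satisfy such equations with coefficients congruent modulo $S_N$, where
$N>h$, then $c_0(x-x')\in S_N$, and so $x-x'\in S_{N-h}$. Thus $X_h$ is covered by
polynomially many cosets of $S_{N-h}$. Letting $N\to\infty$, we see that $X_h$ has measure
zero. Therefore $S\cap\sum K_0y_i=\bigcup_hX_h$ has measure zero. If $S$ lay in the span of
countably many of its elements, it would be a countable union of null sets.
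\end{proof}

For a character $\chi:Q\to\Omega^\times$, let $\Omega_\chi$ be $\Omega$ with $Q$ acting
through $\chi$. Let $V_\chi$ be the space of all additive $Q$-equivariant maps
$A\to\Omega_\chi$.

\begin{lem}
\label{functionals}
Let $\chi_1,\ldots,\chi_m:Q\to\Omega^\times$ be non-trivial weights, and let $C$ be a
countable subset of $A$. Then there are $\lambda_i\in V_{\chi_i}$ and $a_i\in A$ such that
every $\lambda_i$ vanishes on $C$ and $\det(\lambda_i(a_j))\ne0$.
\end{lem}

\begin{proof}
Suppose first that $m=1$. Let $\pp$ be the kernel of the map $\Lambda\to\Omega$ defining
$\chi_1$, and use the notation of Lemma \ref{count}. As $\pp\supseteq\Ann A$, the space
$A\otimes_\Lambda K$ is non-zero, and the image of $A$ in it contains a copy of $S$. By
Lemma \ref{count}, some $K_0$-linear map $A\otimes_\Lambda K\to K_0$ kills the image of $C$
but not that of $A$. Composing with the embedding $K_0\to\Omega$ gives $\lambda_1$.

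In general, choose $\lambda_i$ and $a_i$ successively, so that $\lambda_i$ kills
$C\cup\{a_1,\ldots,a_{i-1}\}$ and $\lambda_i(a_i)\ne0$. The resulting matrix is triangular.
\end{proof}

If $\chi\ne1$ then $\Hd{*}(Q,\Omega_\chi)=0$, because $g\in Q$ acts on it both trivially and
as the scalar $\chi(g)$. Hence restriction identifies $\Hd{1}(P,\Omega_\chi)$ with
$V_\chi$. If $\chi_1,\ldots,\chi_m$ are non-trivial and have product $1$, any
$\lambda_i\in V_{\chi_i}$ thus define a class
\[
\lambda_1\cup\cdots\cup\lambda_m\in\Hd{m}(P,\Omega)
\]
with trivial coefficients.

To test such classes, let $A\le U\le P$ and $a_1,\ldots,a_n\in A$. We write
$\langle a_1,\ldots,a_n\rangle$ for the image in $\hd{n}(U)$ of the Pontryagin product of
the classes of the $a_j$ in $\hd{1}(A)$. This {\em symbol\/} is additive in each entry. It
is the image of the fundamental class of $\Z^n$, so a cup product of $n$ classes of degree
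one with restrictions $\lambda_i$ to $A$ takes on it the value $\pm\det(\lambda_i(a_j))$.

\begin{thm}
\label{uncountable}
If $A$ is not discretely $n$-tame, then $\hd{n}(P)$ and $((A/pA)^{\otimes n})_Q$ are
uncountable.
\end{thm}

\begin{proof}
Take non-trivial weights with $\chi_1\cdots\chi_m=1$ and $1\le m\le n$. By Lemma
\ref{functionals}, $A/pA$ is infinite, so there is an open submodule $A_0\supseteq pA$ with
$\dim A/A_0\ge n$. Choose an open normal subgroup $U_0$ of $P$ with $U_0\cap A=A_0$, and
put $U=AU_0$. As $U/U_0\cong A/A_0$, there are homomorphisms
$\lambda_{m+1},\ldots,\lambda_n:U\to\F_p$ and elements $a_{m+1},\ldots,a_n\in A$ with
$\lambda_i(a_j)=\delta_{ij}$.

Suppose that $\hd{n}(P)$ is countable. Then so is $\hd{n}(U)$, by Lemma \ref{countable}.
Choose a countable set $C\subseteq A$ containing $a_{m+1},\ldots,a_n$, such that every
symbol in $\hd{n}(U)$ equals one with all its entries in $C$. Choose $\lambda_i$ and $a_i$
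for $i\le m$ by Lemma \ref{functionals}. Since $\lambda_1$ kills $C$, the class
$\lambda_1\cup\cdots\cup\lambda_n\in\Hd{n}(U,\Omega)$ vanishes on all symbols. But the
$n\times n$ matrix $(\lambda_i(a_j))$ is block triangular and invertible, a contradiction.

Next, suppose that the coinvariants are spanned by tensors with entries in a countable set
$C$. Take $\lambda_1,\ldots,\lambda_m$ as in Lemma \ref{functionals}, and a non-zero
homomorphism $\mu:A/\mm A\to\F_p$. Then
$\lambda_1\otimes\cdots\otimes\lambda_m\otimes\mu^{\otimes(n-m)}$ is a non-zero
$Q$-invariant map to $\Omega$ which kills these tensors, again a contradiction.
\end{proof}

\begin{thm}
\label{kernel}
Suppose that $m$ is the least positive integer for which $A$ is not discretely $m$-tame.
Then the kernel of $\varphi_m:\hd{m}(P)\to\hc{m}(P)$ is uncountable.
\end{thm}

\begin{proof}
Clearly $m\ge2$, and there are exactly $m$ non-trivial weights $\chi_i$ in some relation
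$\chi_1\cdots\chi_m=1$. Put $T=(A/pA)^{\otimes(m-1)}$. By Lemma \ref{coinvariants}, $T_Q$
is spanned by finitely many pure tensors $w_1,\ldots,w_r$. The symbols define a
homomorphism $\pi:A\otimes T\to\hd{m}(P)$. Inner automorphisms act trivially on homology,
so
\begin{equation}
\label{move}
\pi(a\otimes gw)=\pi(g^{-1}a\otimes w)\qquad\text{for $g\in Q$.}
\end{equation}
Let $E=\sum_j\pi(A\otimes w_j)$. The subgroup $\varphi_m(E)$ of
$\hc{m}(P)=\varprojlim H_m(P/U)$ is a continuous image of $A^r$, and so it is closed.

Let $U$ be an open normal subgroup of $P$. By Nakayama's lemma, the images of the $w_j$
generate the finite module $\big(A/(pA+(A\cap U))\big)^{\otimes(m-1)}$ over $\F_p[Q]$. By
\eqref{move}, it follows that $E$ and $\im\pi$ have the same image in $H_m(P/U)$. Hence
$\varphi_m(\im\pi)=\varphi_m(E)$.

If $\ker\varphi_m$ is countable, we conclude that $(\im\pi)/E$ is countable. Since $m\ge2$,
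there is then a countable set $C\subseteq A$ such that $\im\pi$ is spanned by symbols with
at least one entry in $C$. Choose $\lambda_i$ and $a_i$ by Lemma \ref{functionals}. The
class $\lambda_1\cup\cdots\cup\lambda_m$ vanishes on these symbols, as the corresponding
determinants have a zero column. It does not vanish on $\langle a_1,\ldots,a_m\rangle$,
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Condition (iv) implies (ii) by Theorem \ref{sufficient} and Lemma \ref{good}, and it implies
(v) by Lemma \ref{coinvariants}. Clearly (ii) implies (i) and (iii). If (iv) fails, then (i)
and (v) fail by Theorem \ref{uncountable} and Lemma \ref{countable}, and (iii) fails by
Theorem \ref{kernel}.
\end{proof}

\begin{cor}
\label{converse}
Let $P$ be a finitely generated metabelian pro-$p$ group which is not poly-$\Z_p$ by finite.
Then $\varphi^n$ is not surjective for any $n>\dim Q$.
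\end{cor}

\begin{proof}
Here $A/pA$ is infinite, so $M=A/(pA+\mm^NA)$ has dimension at least $N$. If $N$ is a power
of $p$, then $Q$ acts on $M$ through $Q/Q^N$, which has order $O(N^{\dim Q})$. Under
condition (v) of Theorem A, the number of generators of the $\F_p[Q]$-module
$M^{\otimes n}$ is bounded independently of $N$. Then $N^n=O(N^{\dim Q})$, and
$n\le\dim Q$.
\end{proof}

\begin{cor}
\label{completion}
Let $P$ be the pro-$p$ completion of an abstract metabelian group $\Gamma$ of type
$\mathrm{FP}_n$. Then $\varphi^q$ and $\varphi_q$ are isomorphisms for all $q\le n$ and all
finite modules.
\end{cor}

\begin{proof}
Put $Q_0=\Gamma/\Gamma'$, $M=\Gamma'\otimes\F_p$ and $B_0=\F_p[Q_0]/\Ann M$. By a theorem of
Bieri and Groves \cite[Theorems C and D]{bg}, $M^{\otimes m}$ is finitely generated under
the diagonal action of $Q_0$ for $m\le n$. Let $A$ be the closure of the image of
$\Gamma'$, and let $\chi_1\cdots\chi_m=1$ be a relation among weights with $m\le n$. Since
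$\Ann M$ kills $A/pA$, the weights define a ring homomorphism
$\tau:B_0^{\otimes m}\to\Omega$ which kills all $g^{\otimes m}-1$.

Now $M^{\otimes m}$ is a faithful finitely generated $B_0^{\otimes m}$-module. So $\ker\tau$
lies in the support of the finite module $(M^{\otimes m})_{Q_0}$, and the image of $\tau$ is
a finite field. Hence there is an $e$ prime to $p$ with $\chi_i(g^e)=1$ for all $i$ and all
$g\in Q_0$. The images of the $g^e$ generate $Q$ topologically, so every $\chi_i$ is trivial.
\end{proof}

\section{Proof of Theorem B}
\label{proofB}

From now on, $\OO=\F_p[[t]]$. Let $L=\OO\rtimes\Z_p$, where $\alpha\in\Z_p$ acts as
$(1+t)^\alpha$. The identity of $\OO$ and the continuous automorphism
$1+t\mapsto(1+t)^{-1}$ give two mutually inverse non-trivial weights. By Theorem
\ref{kernel}, the kernel of $\varphi_2$ for $L$ is uncountable.

\begin{proof}[Proof of Theorem B]
(i) By Theorem \ref{known}, we only have to prove that $P$ is finitely generated. Suppose
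that it is not. Then $\hd{1}(P)$ is uncountable, since it maps onto the infinite profinite
group $P/\Phi(P)$. On the other hand, $\hd{2}(P)$ is countable by Lemma \ref{countable}.

Let $R$ be either the trivial module $\Z_p$, or the module $\OO$ on which $P$ acts through
some abstract homomorphism $P\to\Z_p$. Let $M$ be the Pontryagin dual of $R$. Then $R=M^*$,
and the reduction $R\to\F_p$ is dual to an inclusion $\F_p\subseteq M$. The kernel $D$ of
$\hd{1}(P)\to\hd{1}(P,M)$ is an image of $\hd{2}(P,M/\F_p)$, so it is countable by Lemma
\ref{countable} (ii). By duality, every homomorphism $P\to\F_p$ which vanishes on $D$ lifts
to a cocycle $P\to R$. Thus infinitely many homomorphisms lift.

Applying this to $\Z_p$, we obtain an abstract homomorphism $\alpha:P\to\Z_p$ which is
non-zero modulo $p$. Applying it to $\OO$, with the action given by $\alpha$, we obtain a
cocycle $c:P\to\OO$ whose reduction is linearly independent of that of $\alpha$. Then
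$f=(c,\alpha)$ is an abstract homomorphism $P\to L$ which maps onto $L/\Phi(L)=\F_p^2$.
Choose a closed $2$-generator subgroup $S$ of $P$ which also maps onto $L/\Phi(L)$. By
Serre's theorem, all subgroups of finite index in $S$ are open \cite[Chapter 1]{ddms}. So
$f|_S$ is continuous, and therefore surjective. By Lemma \ref{quotient}, the map
$\hd{2}(S)\to\hd{2}(L)$ has uncountable image. This is impossible, as it factors through
$\hd{2}(P)$.

(ii) If $U$ is open in $P$, then $U$ is finitely generated and $\hd{2}(U)$ is countable. By
Lemma \ref{quotient}, $\ker\varphi_2$ is countable for every continuous metabelian quotient
of $U$. By Theorem \ref{kernel}, such a quotient satisfies the conditions of Theorem A with
$n=2$. It is finitely presented by Theorem \ref{known} (ii).
\end{proof}

\section{Proof of Theorem C: finitely presented examples}
\label{fp}

We consider groups $\OO\rtimes Q$, where $Q$ is a finitely generated closed subgroup of
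$1+t\OO$ containing $1+t$. Then $B=\OO$, and the non-trivial weights come from the
embeddings of $\OO$ into fields. Fix pairwise coprime non-constant polynomials
$f_1=1+t,f_2,f_3,\ldots$ over $\F_p$ with constant term $1$. The use of such polynomials to
obtain tameness goes back to the finitely presented metabelian groups of Baumslag
\cite{baumslag} and Remeslennikov.

\begin{lem}
\label{coprime}
Let $\sigma_1,\ldots,\sigma_m:\OO\to\Omega$ be ring homomorphisms to a field such that
$\prod_j\sigma_j(f_i)=1$ for $i=1,\ldots,m$. Then every $\sigma_j$ kills $t$. In particular,
$\OO$ is discretely $m$-tame if $f_1,\ldots,f_m\in Q$.
\end{lem}

\begin{proof}
Put $t_j=\sigma_j(t)$ and suppose that $t_1\ne0$. Then $\sigma_1$ is injective and $t_1$ is
transcendental, so $\Omega$ has a valuation $v$ with $v(t_1)<0$. Thus $v(f_i(t_1))<0$ for
all $i$. By coprimality, for each $j\ge2$ there is at most one $i$ with $v(f_i(t_j))>0$.
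Hence $\prod_jf_i(t_j)$ has negative value for some $i\le m$, a contradiction.
\end{proof}

We shall perturb the $f_i$ so as to destroy the algebraic relations between them.

\begin{lem}
\label{generic}
Let $R$ be the subring of $\OO$ generated by a finitely generated closed subgroup $Q$ of
$1+t\OO$. For all $g\in1+t\OO$ outside a null set, the powers $g^\alpha$, $\alpha\in\Z_p$,
are linearly independent over $R$.
\end{lem}

\begin{proof}
Let $v$ be the $t$-adic valuation, and let $C_h$ be the set of sums of at most $h$ elements
of $Q$. For fixed $h$, consider the series
\[
F(X)=\sum_{j=1}^r c_j(1+X)^{\alpha_j}\in\OO[[X]],
\]
where $1\le r\le h$, $c_j\in C_h$, $v(c_j)\le h$, and the $\alpha_j$ are distinct modulo
$p^h$. It suffices to show that the set $Y_h$ of all their zeros in $t\OO$ is null.

Divide $F$ by $t^u$, where $u=\min v(c_j)$. The result is non-zero modulo $(t,X^{p^h})$,
because $\F_p[X]/(X^{p^h})$ is the group algebra of the cyclic group generated by $1+X$. By
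the Weierstrass preparation theorem, $t^{-u}F$ is a unit times a monic polynomial of degree
less than $p^h$. So if $x\in t\OO$ and $v(F(x))\ge N>h$, then $v(x-\xi)\ge(N-h)/p^h$ for
some root $\xi$ of this polynomial. These $x$ form a set of measure at most
$p^h\cdot p^{-(N-h)/p^h}$ in $\OO$.

The function $t\OO\to\OO/t^N\OO$ defined by $F$ depends only on the $c_j$ modulo $t^N$ and
on the $\alpha_j$ modulo the least power of $p$ which is at least $N$. As in Lemma
\ref{count}, the number of these functions is bounded by a polynomial in $N$. Letting
$N\to\infty$, we see that $Y_h$ is null.
\end{proof}

\begin{proof}[Proof of Theorem C {\rm (i)}]
Let $\OO_n=\F_p[[t_1,\ldots,t_n]]$, with maximal ideal $\nn$. This is the $n$-th completed
tensor power of $\OO$, and $g\in 1+t\OO$ acts on it as $g^{(n)}=g(t_1)\cdots g(t_n)$. Let
$I$ be the ideal generated by $f_1^{(n)}-1,\ldots,f_n^{(n)}-1$. By Lemma \ref{coprime},
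$\nn$ is the only prime containing $I$, so $I\supseteq\nn^s$ for some $s$. By Nakayama's
lemma, the elements $g_i^{(n)}-1$ also generate $I$ whenever
$g_i\equiv f_i\pmod{t^{s+1}}$ for $i=1,\ldots,n$.

Let $Q_0$ be the closed subgroup generated by $f_1,\ldots,f_{m-1}$, and let $R_0$ be the
subring generated by $Q_0$. Apply Lemma \ref{generic} repeatedly to choose
$g_1,\ldots,g_n$ satisfying the above congruences, so that they generate a closed subgroup
$W\cong\Z_p^n$ whose elements are linearly independent over $R_0$. Put $Q=Q_0W$ and
$P=\OO\rtimes Q$. As $\OO_n/I$ is finite, $\OO_n$ is finitely generated over $\Z_p[[Q]]$.
By the criterion of King and Kochloukova quoted in the introduction, $P$ is of type
$\mathrm{FP}_n$. By Lemma \ref{coprime}, $\OO$ is discretely $(m-1)$-tame. In view of
Theorem A, it remains to show that it is not discretely $m$-tame.

The ring $\OO_m$ has dimension $m$, so the $m-1$ elements $f_i^{(m)}-1$ with $i<m$ lie in a
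non-maximal prime ideal. This ideal is closed, and hence it contains $g^{(m)}-1$ for all
$g\in Q_0$. Its residue field $\Omega$ thus receives homomorphisms
$\sigma_1,\ldots,\sigma_m$ from $\OO$, not all killing $t$, whose product is $1$ on $Q_0$.
If one of them killed $t$, then so would the others, by Lemma \ref{coprime}. So they are
all injective.

Let $\overline W$ be the quotient of $W^m$ by the diagonal. It is torsion-free, and each of
the $m\ge 2$ factors embeds in it. The subring of $\OO$ generated by $Q$ is the group ring
$R_0[W]$. Define an embedding $\tau_j$ of this ring into the domain $\Omega[\overline W]$ by
using $\sigma_j$ on $R_0$ and the $j$-th embedding on $W$. Then $\tau_1\cdots\tau_m=1$ on
$Q$. The $\tau_j$ extend to embeddings of $\F_p((t))$ into a sufficiently large
algebraically closed field containing $\Omega[\overline W]$. This gives $m$ non-trivial
weights with product $1$.
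\end{proof}

\begin{remark}
For $m=2$ we can write down extensions with the properties in \cite[Theorem B]{fkrs}, but
with a quotient of type $\mathrm{FP}_n$. In this case $Q$ is linearly independent over
$\F_p$, so inversion on $Q$ extends to an involution $x\mapsto\overline x$ of the field
$K_0$ generated by $Q$. By Lemma \ref{count}, some $K_0$-basis of $\F_p((t))$ contains
distinct elements $e_i,e_i'\in\OO$ for $i\in\N$. Write $a_i,a_i'$ for the corresponding
coordinates of $a\in\OO$. Let $Z$ be any non-trivial cyclic $p$-group, let
$\varepsilon:K_0\to Z$ be additive with $\varepsilon(1)\ne0$, and make $N=\OO\times Z$ into
a group by
\[
(a,y)(b,z)=\Big(a+b,\ y+z+\varepsilon\big(\textstyle\sum_i a_i\overline{b_i'}\,\big)\Big).
\]
The action of $Q$ on the first coordinate preserves this law, and $G=N\rtimes Q$ satisfies
$G/Z\cong P$. Every subgroup of finite index in $\OO$ contains $e_i-e_j$ and $e_i'-e_l'$ for
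some distinct $i,j,l$, and the commutator of their lifts is $\varepsilon(1)$. So $G$ is not
residually finite, and it carries no pro-$p$ topology.
\end{remark}

\section{Proof of Theorem C: an example which is not finitely presented}
\label{nfp}

We use a pro-$p$ version of the group of Abels \cite{abels}. Let $W$ now be the closed
subgroup of $1+t\OO$ generated by $f_1$ and $f_2$, and put
\[
G=\left\{
\begin{pmatrix}
1&*&*&*\\
0&u&*&*\\
0&0&v&*\\
0&0&0&1
\end{pmatrix}
\in\mathrm{GL}_4(\OO)\ \middle|\ u,v\in W\right\}.
\]
Let $Q\cong W\times W$ be the diagonal subgroup. For $i<j$, let $X_{ij}$ be the group of
elementary matrices $e_{ij}(a)$, $a\in\OO$. Then $Z=X_{14}$ is central. On the other
$X_{ij}$, the group $Q$ acts through the surjections $\alpha_{ij}:Q\to W$ given by
\[
\alpha_{12}=u^{-1},\quad\alpha_{23}=uv^{-1},\quad\alpha_{34}=v,\quad
\alpha_{13}=v^{-1},\quad\alpha_{24}=u.
\]
These five $X_{ij}$ are cyclic $\Z_p[[Q]]$-modules, so $G$ is finitely generated. Any two of
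the five characters define an isomorphism $Q\to W\times W$, except for the pairs
$\{12,24\}$ and $\{13,34\}$. We write $[x,y]=xyx^{-1}y^{-1}$.

\begin{thm}
\label{abels}
The map $\varphi^2:\Hc{2}(G)\to\Hd{2}(G)$ is surjective.
\end{thm}

\begin{proof}
Let $E$ be an abstract central extension of $G$ by $C=\F_p$, with class $\xi$. Then $G$ acts
on $E$ by conjugation. We first lift the elementary matrices near the identity to $E$,
together with their commutator relations.

For $ij\ne14$, Lemma \ref{coprime} and Theorem A show that the restriction of $\xi$ to
$X_{ij}Q$ is continuous, and so is inflated from a finite quotient. Hence there are an ideal
$J=t^k\OO$, with $k\ge1$, and homomorphisms $x_{ij}:J\to E$ lifting the $e_{ij}$, such that
$g\in Q$ conjugates $x_{ij}(a)$ to $x_{ij}(\alpha_{ij}(g)a)$.

Let $\alpha,\beta$ be two of the five characters which do not form an exceptional pair.
Suppose that $c:J\times J\to C$ is bi-additive and that $c(\alpha(g)a,\beta(g)b)=c(a,b)$ for
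all $g\in Q$. Taking $\alpha(g)=1+t$ and $\beta(g)=1$, we see that $c$ vanishes on
$tJ\times J$. We apply this first to the commutators of the lifts, for each of the six pairs
of commuting subgroups among the five $X_{ij}$. After we replace $J$ by $tJ$, these lifts
commute. The $C$-valued maps
\[
[x_{12}(a),x_{23}(b)]\,x_{13}(ab)^{-1}
\quad\text{and}\quad
[x_{23}(a),x_{34}(b)]\,x_{24}(ab)^{-1}
\]
are then bi-additive and invariant. After we shrink $J$ once more, they are trivial.

Let $\widetilde Z$ be the preimage of $Z$ in $E$. Commutators define a bi-additive map
$Z\times G\to C$, so $\widetilde Z$ centralizes the preimage of $[G,G]$. As $[G,G]$ contains
$Z$ and all $e_{ij}(t\OO)$, the group $\widetilde Z$ is abelian and centralizes all
$x_{ij}(J)$. Therefore
\[
z(a,b)=[x_{13}(a),x_{34}(b)]
\quad\text{and}\quad
z'(a,b)=[x_{12}(a),x_{24}(b)]
\]
are bi-additive maps $J\times J\to\widetilde Z$. Conjugating the relation
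$[x_{23}(b),x_{34}(c)]=x_{24}(bc)$ by $x_{12}(a)$, we get
\[
[x_{13}(ab)x_{23}(b),x_{34}(c)]=z'(a,bc)\,x_{24}(bc).
\]
The left side equals $x_{24}(bc)\,z(ab,c)$. Hence $z(ab,c)=z'(a,bc)$ for all $a,b,c\in J$.
Let $s$ generate $J$, and put $x_{14}(w)=z'(s,w/s)$ for $w\in J^3$. This is a homomorphism
lifting $e_{14}$, and for $a,c\in J$ and $y\in J^2$ we have
\[
z(y,c)=z'(s,yc/s)=x_{14}(yc),\qquad z'(a,y)=z(ay/s,s)=x_{14}(ay).
\]

Thus the elements $x_{ij}(a)$ with $a\in J^{j-i}$ satisfy all the commutator relations of
the elementary matrices. Every element of the subgroup $H$ that they generate is therefore a
product of six of them in a fixed order. So $H\cap C=1$, and $H$ maps onto an open subgroup
$N_0$ of the unitriangular group. Also $Q$ normalizes $H$, since the $x_{ij}(a)$ with
$ij\ne14$ already generate $H$. It follows that the restriction of $\xi$ to $N_0Q$ is
inflated from $Q$, and it is continuous by Theorem \ref{known} (iv).

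Consequently $\xi$ restricts to zero on some open subgroup $U$ of $G$. Let $M$ be the module
coinduced from the trivial $U$-module $\F_p$. Then $\xi$ vanishes in $\Hd{2}(G,M)$, so it is
the image of a class in $\Hd{1}(G,M/\F_p)$ under the connecting map. That class is
continuous by Theorem \ref{known} (i), and hence so is $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem C {\rm (ii)}]
By Theorems \ref{abels} and \ref{known}, $\varphi^2$ and $\varphi_2$ are isomorphisms for
$G$. Put $P=G/Z$. For $P$, the map $\varphi_2$ is injective by Lemma \ref{quotient} and
surjective by Theorem \ref{known} (i). The subgroup $Z\cong\OO$ is central and not finitely
generated, so it is not finitely generated as a closed normal subgroup of $G$. Hence $P$ is
not finitely presented. Finally, $P$ has a normal subgroup of class $2$ with abelian
quotient, and by Theorem A it cannot be metabelian. So its derived length is $3$.
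\end{proof}

\begin{thebibliography}{99}

\bibitem{abels}
H.~Abels, An example of a finitely presented solvable group, in {\em Homological Group
Theory}, London Math. Soc. Lecture Note Ser. 36, Cambridge Univ. Press, 1979, 205--211.

\bibitem{baumslag}
G.~Baumslag, A finitely presented metabelian group with a free abelian derived group of
infinite rank, {\em Proc. Amer. Math. Soc.} {\bf 35} (1972), 61--62.

\bibitem{bg}
R.~Bieri and J.R.J.~Groves, Metabelian groups of type $(\mathrm{FP})_\infty$ are virtually
of type $(\mathrm{FP})$, {\em Proc. London Math. Soc.} (3) {\bf 45} (1982), 365--384.

\bibitem{bs}
R.~Bieri and R.~Strebel, Valuations and finitely presented metabelian groups,
{\em Proc. London Math. Soc.} (3) {\bf 41} (1980), 439--464.

\bibitem{ddms}
J.D.~Dixon, M.P.F.~du Sautoy, A.~Mann and D.~Segal, {\em Analytic Pro-$p$ Groups}, second
edition, Cambridge Univ. Press, 1999.

\bibitem{dtv}
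A.~Djament, A.~Touz\'e and C.~Vespa, D\'ecompositions \`a la Steinberg sur une cat\'egorie
additive, arXiv:1904.09190.

\bibitem{fkrs}
G.A.~Fern\'andez-Alcober, I.V.~Kazachkov, V.N.~Remeslennikov and P.~Symonds, Comparison of
the discrete and continuous cohomology groups of a pro-$p$ group, {\em St. Petersburg Math.
J.} {\bf 19} (2008), 961--973; arXiv:math/0701737.

\bibitem{iikm}
V.~Ionin, S.O.~Ivanov, A.~Kuzminskiy and R.~Mikhailov, Pronilpotent completions of groups
and concordance theory, arXiv:2612.34007.

\bibitem{im1}
S.O.~Ivanov and R.~Mikhailov, On a problem of Bousfield for metabelian groups,
{\em Adv. Math.} {\bf 290} (2016), 552--589; arXiv:1407.2959.

\bibitem{im2}
S.O.~Ivanov and R.~Mikhailov, On discrete homology of a free pro-$p$-group,
{\em Compos. Math.} {\bf 154} (2018), 2195--2204.

\bibitem{king}
J.D.~King, A geometric invariant for metabelian pro-$p$ groups, {\em J. London Math. Soc.}
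(2) {\bf 60} (1999), 83--94.

\bibitem{klopsch}
B.~Klopsch, Abstract quotients of profinite groups, after Nikolov and Segal,
arXiv:1601.00343.

\bibitem{koch}
D.H.~Kochloukova, Metabelian pro-$p$ groups of type $\mathrm{FP}_m$, {\em J. Group Theory}
{\bf 3} (2000), 419--431.

\bibitem{segal}
D.~Segal, {\em Words: Notes on Verbal Width in Groups}, London Math. Soc. Lecture Note Ser.
361, Cambridge Univ. Press, 2009.

\bibitem{stacks}
The Stacks Project Authors, {\em The Stacks Project}, stacks.math.columbia.edu.

\end{thebibliography}

\end{document}
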